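\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\calR}{\mathcal R}
\newcommand{\calO}{\mathcal O}
\newcommand{\calE}{\mathcal E}
\newcommand{\calB}{\mathcal B}
\newcommand{\calT}{\mathcal T}
\newcommand{\fe}{\mathfrak e}
\newcommand{\hQ}{\widehat Q}
\newcommand{\sym}{\operatorname{sym}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert}

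\title{Sharp Convergence Rates and Lipschitz Estimates under Dini Conditions for Elasticity with Periodic Rigid Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an elastic body that is loaded by traction and contains rigid particles with period $\eps$. In a Lipschitz domain with $L^2$ traction, we prove that the displacement converges at the rate $O(\eps)$ in $L^{2d/(d-1)}(\Omega)$ and in $L^2(\partial\Omega)$. The two-scale expansion has error $O(\eps)$ in a weighted $H^1$ norm. Without particles, the argument removes the logarithm from the $L^2$ rate of Kenig, Lin and Shen in Lipschitz domains. We also prove a global Lipschitz estimate, uniform in $\eps$, for $C^{1,\mathrm{Dini}}$ boundaries and interfaces and Dini continuous traction. The particles may touch the exterior boundary. The rate and the exponent $2d/(d-1)$ are optimal. For $d\ge3$, examples show that the Lipschitz estimate fails if the Dini condition on the boundary, the interface or the traction is dropped, or if a particle crosses the boundary.
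\end{abstract}

\section{Introduction}

\subsection{Geometry and the traction problem}

Let $d\ge2$ and let $\Omega\subset\R^d$ be a bounded connected Lipschitz domain with outer normal $N$. Put $\delta(x)=\dist(x,\partial\Omega)$ and $\calO_t=\{x\in\Omega:\delta(x)<t\}$. The reference particle $D$ is a connected Lipschitz domain whose closure lies in the interior of $Y=[-1/2,1/2)^d$. We also allow $D=\emptyset$.

The elasticity tensor $\CC(y)$ is a measurable, $\Z^d$-periodic field of symmetric linear maps on $\R^{d\times d}_{\rm sym}$ such that
\[
 \kappa_0|M|^2\le \CC(y)M:M\le\kappa_0^{-1}|M|^2\qquad(M=M^T)
\]
for some $\kappa_0>0$. It acts on all matrices by $\CC M=\CC\sym M$. The Lam\'e tensor $\CC M=\lambda(\operatorname{tr}M)I+2\mu\sym M$ is an example. We write $(\nabla v)_{ij}=\partial_jv_i$ and $e(v)=\sym\nabla v$, and $\calR$ denotes the space of rigid motions.

Fix $K\ge d$. For $0<\eps\le1$ let
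\[
 I_\eps=\{k\in\Z^d:B(\eps k,K\eps)\subset\Omega\},
\]
and let $J_\eps$ be \emph{any} set with $I_\eps\subset J_\eps\subset\Z^d$. Set
\[
 D_\eps^k=\eps(k+D),\qquad D_\eps=\Omega\cap\bigcup_{k\in J_\eps}D_\eps^k,\qquad
 V_\eps=\{v\in H^1(\Omega;\R^d):e(v)=0\text{ in }D_\eps\}.
\]
Thus each particle near $\partial\Omega$ may be kept or removed. A particle that is kept may touch or cross $\partial\Omega$.

The load is $\ell(\varphi)=\int_\Omega F\cdot\varphi+\int_{\partial\Omega}g\cdot\varphi$, and we always assume that $\ell=0$ on $\calR$. The displacement $u_\eps\in V_\eps$ solves
\begin{equation}\label{eq:micro}
 a_\eps(u_\eps,\varphi):=\int_\Omega\CC(x/\eps)\nabla u_\eps:\nabla\varphi=\ell(\varphi)\qquad(\varphi\in V_\eps).
\end{equation}
With the effective tensor $A$ of \eqref{eq:A}, the homogenized displacement $u_0$ solves
\begin{equation}\label{eq:hom}
 a_0(u_0,\varphi):=\int_\Omega A\nabla u_0:\nabla\varphi=\ell(\varphi)\qquad(\varphi\in H^1(\Omega;\R^d)).
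\end{equation}
Both are normalized to be orthogonal to $\calR$ in $L^2(\partial\Omega)$. Korn's inequality gives existence, uniqueness and the energy estimate. Constants $C,c>0$ may depend on $d,\kappa_0,K,D,\Omega$, but never on $\eps$ or $J_\eps$.

\subsection{Background}

The closest work is that of Liu and Du \cite{LD}. They consider the Lam\'e tensor with $F=0$, and keep exactly the particles whose cells lie in $\Omega$. They prove an $O(\eps^{1/2})$ error in $H^1$ for a two-scale expansion in Lipschitz domains. They also prove the bound $\norm{\nabla u_\eps}_{L^\infty}\le C\norm g_{C^{0,\sigma}}$ when $\partial\Omega$ and $\partial D$ are $C^{2,\beta}$.

Interior large-scale regularity for stiff or rigid inclusions is due to Shen \cite{Shen21} and to Duerinckx and Gloria \cite{DG}. Global Lipschitz estimates with H\"older continuous normals were proved by Fu and Jing \cite{FJ} for high-contrast Dirichlet problems, and by Wang \cite{Wang} for incompressible inclusions under traction. The global estimates in \cite{LD,FJ,Wang} all use a buffer of width comparable to $\eps$ between the inclusions and $\partial\Omega$. Under Dirichlet conditions, the gradient can blow up as a rigid particle approaches the boundary \cite{BJL}. The role of the boundary condition for a conducting disc is analyzed in \cite{AKLLL}. Without inclusions, uniform Lipschitz estimates go back to \cite{AL}; see \cite{KLS13,ASh,Shen17} for Neumann conditions, and \cite{Lee} for Dirichlet problems under Dini-type hypotheses.

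For uniformly elliptic periodic systems, the $O(\eps)$ rate in $L^2$ is known in $C^{1,1}$ domains \cite{Su}, and in Lipschitz domains if $u_0\in H^2$ \cite{KLS12,Shen17}. For general data in a Lipschitz domain, $u_0$ is only in $H^{3/2}$. In this case Kenig, Lin and Shen \cite{KLS12} obtained the rate $\eps|\ln\eps|^{1/2+\sigma}$ for symmetric H\"older coefficients, and asked whether the logarithm is necessary. Xu \cite{Xu} treated measurable coefficients, again with a logarithm. The optimal rate in Lipschitz domains is recorded as an open problem in \cite{Zh}.

\subsection{Main results}

Throughout the paper,
\[
 p=\frac{2d}{d+1},\qquad q=\frac{2d}{d-1},\qquad\text{so that }\frac1p+\frac1q=1 .
\]
The two-scale expansion $W_\eps u_0\in V_\eps$ is defined in \eqref{eq:W}.

\begin{theorem}\label{thm:rate}
For $g\in L^2(\partial\Omega)$ and $F\in L^p(\Omega)$,
\begin{equation}\label{eq:rate}
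 \norm{u_\eps-u_0}_{L^q(\Omega)}+\norm{u_\eps-u_0}_{L^2(\partial\Omega)}
 \le C\eps\big(\norm g_{L^2(\partial\Omega)}+\norm F_{L^p(\Omega)}\big).
\end{equation}
If $F\in L^2(\Omega)$, then also
\begin{equation}\label{eq:weighted}
 \norm{(\delta+\eps)^{1/2}\nabla(u_\eps-W_\eps u_0)}_{L^2(\Omega)}
 \le C\eps\big(\norm g_{L^2(\partial\Omega)}+\norm F_{L^2(\Omega)}\big).
\end{equation}
\end{theorem}

Estimate \eqref{eq:weighted} also holds for the expansion used in \cite{LD}; see Remark~\ref{rem:LD}. Dropping $\delta$ from the weight gives back the $O(\eps^{1/2})$ gradient bound of that paper. The proof of \eqref{eq:rate} answers the question of \cite{KLS12} as well.

\begin{theorem}\label{thm:classical}
Let $-\diver(a(x/\eps)\nabla)$ be a system whose coefficients are real, symmetric, bounded, measurable and periodic, and satisfy the Legendre condition. Let $u_\eps$ solve the Neumann problem in $\Omega$ with right-hand side $F$ and conormal derivative $g$, and let $u_0$ be the homogenized solution, both with mean zero on $\partial\Omega$. Then \eqref{eq:rate} holds. It also holds for the Dirichlet problem with boundary values $g\in H^1(\partial\Omega)$, with $\norm g_{H^1(\partial\Omega)}$ on the right.
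\end{theorem}

A \emph{modulus} is a concave nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=\omega(0+)=0$. It is a \emph{Dini modulus} if $\int_0^1\omega(t)\,dt/t<\infty$. We write $C^\omega$ for the bounded functions with modulus of continuity $C\omega$, and $C^{1,\omega}$ for the functions whose gradients are in $C^\omega$.

\begin{theorem}\label{thm:lip}
Let $\omega$ be a Dini modulus, $\partial\Omega\in C^{1,\omega}$ and $d<s<\infty$. Put $m=\norm g_{C^\omega(\partial\Omega)}+\norm F_{L^s(\Omega)}$.
\begin{enumerate}
\item[(i)] For all $x\in\overline\Omega$ and $r\ge\eps$,
\[
 r^{-d}\int_{\Omega\cap B(x,r)}|\nabla u_\eps|^2\le Cm^2.
\]
\item[(ii)] Assume also that $\partial D\in C^{1,\omega}$, that $\CC\in C^\omega$, and that $D_\eps^k\subset\Omega$ for every $k\in J_\eps$. Then
\[
 \norm{\nabla u_\eps}_{L^\infty(\Omega)}\le Cm .
\]
\end{enumerate}
Here $C$ also depends on $\omega$ and $s$, and in (ii) on $\norm\CC_{C^\omega}$.
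\end{theorem}

The sets $D_\eps^k$ are open, so in (ii) the particles may be at any distance from $\partial\Omega$, including zero.

\begin{theorem}\label{thm:sharp}
\textup{(i)} Let $D\ne\emptyset$, $F=0$ and $1\le\gamma<\infty$. Then
\[
 \liminf_{\eps\to0}\eps^{-1}\norm{u_\eps-u_0}_{L^\gamma(\Omega)}\ge c_\gamma\norm{e(u_0)}_{L^\gamma(\Omega)},\qquad c_\gamma>0.
\]
Moreover, \eqref{eq:rate} is false if $q$ is replaced by a larger exponent.

\textup{(ii)} Let $d\ge3$ and $d<s<\infty$, let $\CC$ be a Lam\'e tensor, and let $\omega$ be any modulus that is not Dini. In each of the following cases there is an example with $F\in L^s(\Omega)$ and $\nabla u_\eps\notin L^\infty(\Omega)$:
\begin{enumerate}
\item[(a)] $\partial\Omega$ and $\partial D$ are smooth, and $g\in C^\omega$;
\item[(b)] $\partial\Omega\in C^{1,\omega}$, $\partial D$ is smooth, and $g$ is H\"older continuous;
\item[(c)] $\partial\Omega$ is smooth, $\partial D\in C^{1,\omega}$, and $g=0$;
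\item[(d)] $\partial\Omega$ and $\partial D$ are smooth, $g$ is H\"older continuous, and one particle crosses $\partial\Omega$.
\end{enumerate}
In (a)--(c) one can take $J_\eps=I_\eps$.
\end{theorem}

The examples in (ii) use antiplane shear and a body force. We do not construct such examples for $d=2$.

\subsection{Main contribution}

The first new point is the removal of the logarithm. The homogenization error contains a term $\eps\int\nabla^2u_0\,\nabla v$, where $v$ solves a dual problem. Both $u_0$ and $v$ lie only in $H^{3/2}$, so taking absolute values loses a logarithm. We show that, up to $O(\eps)$, this term has constant coefficients. It can then be bounded by a version of Dahlberg's bilinear estimate \cite{Da,ShenC}.

The second is a boundary comparison whose error is linear in $\omega$. This is what makes the Dini condition sufficient. The third is the removal of the buffer. The elastic layer between a particle and the loaded boundary is clamped on one side. Its thinness therefore improves the Poincar\'e inequality, and this prevents concentration of the gradient.

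\subsection{Strategy of the proof}

We glue corrected affine maps with a partition of unity that is constant on every particle. The resulting operator $W_\eps$ takes values in $V_\eps$, is local, and is exact on affine maps away from $\partial\Omega$. The consistency estimates then follow from Taylor expansion in each cell.

Several ingredients are taken from earlier work. The extension of the stress into the particles appears in \cite{DG,LD}, and cutoffs adapted to the particles appear in \cite{LD}. Duality for $L^2$ rates is used in \cite{Su}. The excess iteration follows \cite{ASm,ASh,Shen17}. The argument in the thin layer is in the spirit of the energy iteration of \cite{LLBY}.

\subsection{Organization of the article}

Section 2 proves \eqref{eq:rate} and Theorem~\ref{thm:classical}. Section 3 contains the Caccioppoli inequality, the proof of \eqref{eq:weighted}, and a harmonic approximation lemma. Theorem~\ref{thm:lip} is proved in Section 4, and Theorem~\ref{thm:sharp} in Section 5.

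\section{Quantitative homogenization}

\subsection{The cell problem and the extended stress}

For $M\in\R^{d\times d}$, let $\chi_M\in H^1(\T^d;\R^d)$ minimize $\int_Y\CC(M+\nabla\chi):(M+\nabla\chi)$ among the fields of mean zero with $\sym(M+\nabla\chi)=0$ in $D$. Cutting off $-My$ and subtracting the mean gives a competitor. Hence $\chi_M$ exists, is linear in $M$, vanishes for skew $M$, and satisfies $\norm{\chi_M}_{H^1(Y)}\le C|M|$. Define
\begin{equation}\label{eq:A}
 AM:M'=\int_Y\CC(M+\nabla\chi_M):(M'+\nabla\chi_{M'}).
\end{equation}
By Jensen's inequality, $A$ is an elasticity tensor with $AM:M\ge\kappa_0|\sym M|^2$. For a third-order tensor we write $(\diver\Psi)_{ij}=\partial_l\Psi_{ijl}$.

\begin{lemma}\label{lem:flux}
There are a symmetric field $\tau_M\in L^2(D)$ and a tensor $\Psi_M\in H^1(\T^d)$, both linear in $M$, such that $\Psi_{M,ijl}=-\Psi_{M,ilj}$ and
\[
 \CC(M+\nabla\chi_M)+\tau_M1_D-AM=\diver\Psi_M .
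\]
\end{lemma}

\begin{proof}
Let $\sigma_M=\CC(M+\nabla\chi_M)$ and $\varphi\in H^1(\T^d;\R^d)$. By Korn's inequality in $D$ and extension, there is $\varphi'\in H^1_0(Y)$ with $e(\varphi')=e(\varphi)$ in $D$ and $\norm{\varphi'}_{H^1}\le C\norm{e(\varphi)}_{L^2(D)}$. The Euler--Lagrange equation gives
\[
 \Big|\int_Y\sigma_M:\nabla\varphi\Big|=\Big|\int_Y\sigma_M:\nabla\varphi'\Big|\le C|M|\norm{e(\varphi)}_{L^2(D)}.
\]
The Riesz representation theorem now yields $\tau_M$ such that $\Sigma_M=\sigma_M+\tau_M1_D$ is divergence free on $\T^d$. Its mean is $AM$, because
\[
 \int_Y\Sigma_M:M'=\int_Y\Sigma_M:(M'+\nabla\chi_{M'})=AM:M'.
\]
Solve $\Delta\beta=\Sigma_M-AM$ on $\T^d$ and put $\Psi_{M,ijl}=\partial_l\beta_{ij}-\partial_j\beta_{il}$.
\end{proof}

\subsection{An admissible two-scale expansion}

Fix $\theta\in C_c^\infty((-1,1)^d;[0,1])$ with $\sum_k\theta(\cdot-k)=1$ and $\theta=1$ on $D$. Set
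\[
 \theta_k(x)=\theta(x/\eps-k),\qquad Q_k=\Omega\cap\eps(k+Y),\qquad Q_k^*=\Omega\cap\eps(k+(-1,1)^d),
\]
and ignore empty sets. For $v\in H^1(\Omega;\R^d)$ let $b_k=\fint_{Q_k^*}v$. Let $M_k=\fint_{Q_k^*}\nabla v$ if $k\in I_\eps$, and $M_k=0$ otherwise. Define
\begin{equation}\label{eq:W}
 W_\eps v=v+\sum_{k\in J_\eps}\theta_k\big(b_k+M_k(x-\eps k)+\eps\chi_{M_k}(x/\eps)-v\big).
\end{equation}
We abbreviate $W=W_\eps$. On $D_\eps^k$ we have $\theta_k=1$, and all the other $\theta_j$ vanish. Hence $Wv\in V_\eps$.

Let $\hQ_k=\Omega\cap B(\eps k,L\eps)$. Since $\Omega$ is Lipschitz, we can fix $L\ge K+2d$ so that the Poincar\'e inequality
\[
 \norm{v-b_j}_{L^\gamma(Q_j^*)}\le C\eps\norm{\nabla v}_{L^\gamma(\hQ_k)}
\]
holds for $|j-k|_\infty\le1$ and $\gamma\in\{2,q\}$. This gives
\begin{equation}\label{eq:Wlocal}
 \eps^{-1}\norm{Wv-v}_{L^2(Q_k)}+\norm{\nabla Wv}_{L^2(Q_k)}\le C\norm{\nabla v}_{L^2(\hQ_k)} .
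\end{equation}
Since $\chi_M\in H^1(Y)\subset L^q(Y)$, we obtain in the same way the first estimate in
\begin{equation}\label{eq:Wglobal}
 \begin{aligned}
 \norm{Wv-v}_{L^\gamma(\Omega)}&\le C\eps\norm{\nabla v}_{L^\gamma(\Omega)}\qquad(\gamma=2,q),\\
 \norm{Wv-v}_{L^2(\partial\Omega)}&\le C\eps^{1/2}\norm{\nabla v}_{L^2(\calO_{C\eps})}.
 \end{aligned}
\end{equation}
The second follows from \eqref{eq:Wlocal} and the trace inequality in $\calO_\eps$.

Call $k$ \emph{inner} if $B(\eps k,4L\eps)\subset\Omega$. In this case $\delta\ge3L\eps$ on $\hQ_k$, and all neighbors of $k$ are in $I_\eps$. Thus, for affine $v$,
\begin{equation}\label{eq:affine}
 Wv=v+\eps\chi_{\nabla v}(x/\eps)\quad\text{in }Q_k .
\end{equation}
If $k$ is not inner, then $\hQ_k\subset\calO_{5L\eps}$. Put
\[
 \fe_k(v)=\begin{cases}\inf_M\norm{\nabla v-M}_{L^2(\hQ_k)},&k\text{ inner},\\ \norm{\nabla v}_{L^2(\hQ_k)},&\text{otherwise},\end{cases}
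 \qquad \calE(v)^2=\sum_k\fe_k(v)^2 .
\]

\begin{lemma}\label{lem:consistency}
For $v\in H^1(\Omega;\R^d)$ there is a matrix field $R_v$ with $\norm{R_v}_{L^2(Q_k)}\le C\fe_k(v)$ for all $k$, and
\[
 a_\eps(Wv,\varphi)-a_0(v,\varphi)=\int_\Omega R_v:\nabla\varphi\qquad(\varphi\in V_\eps).
\]
\end{lemma}

\begin{proof}
Set
\[
 \tau=\sum_{k\in I_\eps}\tau_{M_k}(x/\eps-k)1_{D_\eps^k},\qquad \Xi=\eps\sum_{k\in I_\eps}\theta_k\Psi_{M_k}(x/\eps).
\]
The field $\tau$ is symmetric and vanishes outside $D_\eps$. The tensor $\Xi$ has compact support in $\Omega$ and is skew in its last two indices. Hence $\tau$ and $\diver\Xi$ are both orthogonal to $\nabla\varphi$, and the identity holds with
\[
 R_v=\CC(x/\eps)\nabla Wv+\tau-A\nabla v-\diver\Xi .
\]
This field is linear in $v$, and $\norm{R_v}_{L^2(Q_k)}\le C\norm{\nabla v}_{L^2(\hQ_k)}$. If $k$ is inner and $v$ is affine, then $R_v=0$ in $Q_k$ by \eqref{eq:affine} and Lemma~\ref{lem:flux}. So on an inner cell we may first subtract any affine map from $v$.
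\end{proof}

\subsection{Estimates for the homogenized system}

Let $h^*$ denote the nontangential maximal function of $h$. Let $\Gamma$ be the fundamental matrix of $-\diver A\nabla$, and let $\mathcal S$ be the single layer potential on $\partial\Omega$. We use three known results for constant elasticity tensors in bounded Lipschitz domains.
\begin{enumerate}
\item[(H1)] If $h\in H^1(\Omega)$ solves $\diver A\nabla h=0$ with traction $g\in L^2(\partial\Omega)$, then
$\norm{(\nabla h)^*}_{L^2(\partial\Omega)}\le C(\norm g_{L^2(\partial\Omega)}+\norm{\nabla h}_{L^2(\Omega)})$. See \cite[Theorem 1.1]{GSS} and the earlier work of Dahlberg, Kenig and Verchota cited there.
\item[(H2)] $\norm{(\nabla\mathcal S\phi)^*}_{L^2(\partial\Omega)}\le C\norm\phi_{L^2(\partial\Omega)}$. See \cite{CMM} and \cite[Theorem 3.1]{GSS}.
\item[(H3)] If $\diver A\nabla h=0$ in $\Omega$, then $\norm{\delta^{1/2}\nabla h}_{L^2(\Omega)}+\norm h_{H^{1/2}(\Omega)}\le C\norm{h^*}_{L^2(\partial\Omega)}$. See \cite{DKPV}, or \cite[Theorem 2.1]{KLS12} together with \cite[Propositions 2.1 and 2.2]{GSS}.
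\end{enumerate}
Recall that $H^{1/2}\subset L^q$ and $\norm h_{L^2(\calO_t)}\le Ct^{1/2}\norm{h^*}_{L^2(\partial\Omega)}$. For $h$ defined on $\R^d$ and small $t$, integration in boundary charts gives
\begin{equation}\label{eq:layer}
 \norm h_{L^2(\calO_t)}\le Ct^{1/2}\sup_{|\xi|\le C_0t}\norm h_{L^2(\partial\Omega+\xi)} .
\end{equation}
We introduce the norms
\[
 \langle h\rangle=\norm h_{L^q(\Omega)}+\sup_{t>0}t^{-1/2}\norm h_{L^2(\calO_t)},\qquad
 \tn f^2=\sum_{j=0}^2\int_\Omega\delta^{2j-1}|\nabla^jf|^2 .
\]

\begin{lemma}\label{lem:regularity}
Let $f\in C_c^\infty(\Omega;\R^{d\times d})$ and $\norm F_{L^p}+\norm g_{L^2(\partial\Omega)}+\tn f\le1$. Suppose that $v$ is normalized and
\begin{equation}\label{eq:dual}
 a_0(v,\varphi)=\int_\Omega F\cdot\varphi+\int_{\partial\Omega}g\cdot\varphi+\int_\Omega f:\nabla\varphi\qquad(\varphi\in H^1(\Omega;\R^d)).
\end{equation}
Then $v=v'+v''$, where $\diver(A\nabla v''-f)=0$ in $\Omega$ and
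\[
 \norm{\nabla^2v'}_{L^p}+\langle\nabla v'\rangle+\langle\nabla v''\rangle
 +\norm{\delta^{1/2}\nabla^2v''}_{L^2}+\norm{\delta^{3/2}\nabla^3v''}_{L^2}\le C .
\]
Moreover, $\calE(v)\le C\eps^{1/2}$ and $\norm{\nabla^2v'}_{L^2}\le C\norm F_{L^2}$. If $f=0$, then $\norm{(\nabla v'')^*}_{L^2(\partial\Omega)}\le C$.
\end{lemma}

\begin{proof}
Extend $F$ and $f$ by zero, and let $v'=\Gamma*F$ and $z=-\Gamma*\diver f$. The bounds on $\nabla^2v'$ are Calder\'on--Zygmund estimates. Functions in $W^{1,p}$ belong to $L^q$ and have traces in $L^2$. Hence $\norm{\nabla v'}_{L^2(\partial\Omega)}\le C$, and $\langle\nabla v'\rangle\le C$ by \eqref{eq:layer}.

\emph{Step 1: derivatives of $z$.} We have $\nabla z=Tf$, where $T$ is a Fourier multiplier of order zero whose kernel is $\nabla^2\Gamma$ up to sign. With $\eta_t=\min(1,\delta/t)$, real interpolation and Fubini's theorem give
\[
 \norm f_{H^{1/2}(\R^d)}^2\le C\norm f_{L^2}^2+C\int_0^\infty\Big(\norm{(1-\eta_t)f}_{L^2}^2+t^2\norm{\nabla(\eta_tf)}_{L^2}^2\Big)\frac{dt}{t^2}\le C\tn f^2 .
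\]
So $\norm{\nabla z}_{H^{1/2}(\R^d)}\le C$. On a Whitney ball $B$ of radius $r$, the interior $H^2$ estimate, applied to $z$ minus an affine map, yields
\[
 r\int_B|\nabla^2z|^2\le C\int_{2B}\int_{2B}\frac{|\nabla z(x)-\nabla z(y)|^2}{|x-y|^{d+1}}\,dx\,dy+Cr\int_{2B}|\nabla f|^2 .
\]
Summing over the balls, we get $\norm{\delta^{1/2}\nabla^2z}_{L^2}\le C$.

\emph{Step 2: $z$ near the boundary.} By (H2) and (H3), $\norm{\delta^{1/2}\nabla^2\mathcal S\phi}_{L^2(\Omega)}\le C\norm\phi_{L^2(\partial\Omega)}$. The dual statement is
\[
 \norm{T\tilde f}_{L^2(\partial\Omega)}\le C\norm{\delta^{-1/2}\tilde f}_{L^2(\Omega)}\qquad\text{for $\tilde f$ compactly supported in $\Omega$.}
\]
In particular $\norm{\nabla z}_{L^2(\partial\Omega)}\le C$. Now let $f_t=f1_{\{\delta>2C_0t\}}$. Apply the dual estimate to $f_t(\cdot+\xi)$ for $|\xi|\le C_0t$. Then \eqref{eq:layer} gives $\norm{Tf_t}_{L^2(\calO_t)}\le Ct^{1/2}$. Also $\norm{T(f-f_t)}_{L^2}\le C\norm{f-f_t}_{L^2}\le Ct^{1/2}$. Therefore $\langle\nabla z\rangle\le C$.

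\emph{Step 3: conclusion.} The remainder $h=v-v'-z$ solves $\diver A\nabla h=0$, with traction $g-A\nabla(v'+z)N$ bounded in $L^2(\partial\Omega)$. Apply (H1) to $h$ and (H3) to $\nabla h$, and put $v''=z+h$. The bound on $\nabla^3v''$ follows from the interior estimate
\[
 \int_B|\nabla^3v''|^2\le Cr^{-2}\int_{2B}|\nabla^2v''|^2+C\int_{2B}|\nabla^2f|^2 .
\]
Finally, for inner $k$, the Sobolev and Poincar\'e inequalities give
\begin{equation}\label{eq:osc}
 \fe_k(v')\le C\eps^{1/2}\norm{\nabla^2v'}_{L^p(\hQ_k)},\qquad \fe_k(v'')\le C\eps\norm{\nabla^2v''}_{L^2(\hQ_k)} .
\end{equation}
Since $p\le2$ and $\delta\ge\eps$ on these cells, they contribute at most $C\eps$ to $\calE(v)^2$. The other cells contribute at most $C\eps\langle\nabla v\rangle^2$.
\end{proof}

The next lemma is Dahlberg's bilinear estimate \cite{Da,ShenC} with an added source term.

\begin{lemma}\label{lem:bilinear}
Let $\diver(A\nabla V-\partial_\alpha f)=0$ in $\Omega$, where $f\in C_c^\infty(\Omega;\R^{d\times d})$ and $1\le\alpha\le d$. For every Lipschitz matrix field $Z$ with compact support in $\Omega$,
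\[
 \Big|\int_\Omega\nabla V:Z\Big|\le C\big(\norm{\delta^{1/2}\nabla V}_{L^2}+\tn f\big)\big(\norm{\delta^{1/2}\nabla Z}_{L^2}+\norm{Z^*}_{L^2(\partial\Omega)}\big).
\]
\end{lemma}

\begin{proof}
Use a partition of unity. Away from $\partial\Omega$ the Cauchy--Schwarz inequality suffices. So assume that $Z$ is supported in a chart in which $\Omega=\{x_d>\psi(x')\}$. Define $\rho(x)$ by $x_d=c_0\rho+(\phi_\rho*\psi)(x')$, where $\phi_t$ is a smooth mollifier at scale $t$ and $c_0$ is large. This is the standard regularized distance \cite{Da,DKPV}. It satisfies $\rho\approx\delta$ and $|\nabla\rho|\approx1$, and $\delta|\nabla^2\rho|^2dx$ is a Carleson measure. Hence
\begin{equation}\label{eq:carleson}
 \int_\Omega\delta|\nabla^2\rho|^2|Z|^2\le C\norm{Z^*}_{L^2(\partial\Omega)}^2 .
\end{equation}
Put $n=\nabla\rho$. The map $b\mapsto A(b\otimes n)n$ is uniformly positive definite. So there is a unique vector field $b$ for which $Z'=Z-A(b\otimes n)$ satisfies $Z'n=0$. The tensor
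\[
 \Theta_{ijl}=|n|^{-2}(Z'_{ij}n_l-Z'_{il}n_j)
\]
is skew in $j,l$, and $\Theta_{ijl}n_l=Z'_{ij}$. Moreover,
\[
 |\nabla b|+|\nabla(b\otimes n)|+|\nabla\Theta|\le C\big(|\nabla Z|+|\nabla^2\rho||Z|\big).
\]
By skew symmetry $\int\nabla V:\diver(\rho\Theta)=0$, so
\[
 \int\nabla V:Z'=-\int\rho\,\nabla V:\diver\Theta .
\]
Testing the equation of $V$ with $\rho b$ and integrating by parts gives
\[
 \int\nabla V:A(b\otimes n)=\int\rho\,(\partial_\alpha f-A\nabla V):\nabla b-\int f:\partial_\alpha(b\otimes n).
\]
Add these two identities, and apply the Cauchy--Schwarz inequality and \eqref{eq:carleson}.
\end{proof}

\subsection{The sharp convergence rate}

\begin{proposition}\label{prop:energy}
Let $u$ and $v$ be two solutions as in Lemma~\ref{lem:regularity}, with $f=0$ in the data of $u$. Then
\[
 |a_\eps(Wu,Wv)-a_0(u,v)|\le C\eps .
\]
\end{proposition}

\begin{proof}
The difference is $\sum_k\calB_k(u,v)$, where
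\[
 \calB_k(u,v)=\int_{Q_k}\big(\CC(x/\eps)\nabla Wu:\nabla Wv-A\nabla u:\nabla v\big).
\]
By \eqref{eq:Wlocal}, $|\calB_k(u,v)|\le C\norm{\nabla u}_{L^2(\hQ_k)}\norm{\nabla v}_{L^2(\hQ_k)}$. So the cells that are not inner contribute at most $C\calE(u)\calE(v)\le C\eps$.

\emph{Step 1: freezing one factor.} For inner $k$, the symmetric form $\calB_k$ vanishes on pairs of affine maps, by \eqref{eq:affine} and \eqref{eq:A}. Let $v_k$ be the linear map with gradient $\fint_{Q_k}\nabla v$, and define $u_k$ in the same way. Then
\[
 \calB_k(u,v)=\calB_k(u-u_k,v-v_k)+\calB_k(u,v_k)+\calB_k(v,u_k).
\]
The first terms sum to at most $C\calE(u)\calE(v)$. For any $z$ we also have
\begin{equation}\label{eq:Bk}
 |\calB_k(z,v_k)|\le C\fe_k(z)\norm{\nabla v}_{L^2(Q_k)} .
\end{equation}
Write $u=u'+u''$ as in Lemma~\ref{lem:regularity}. By \eqref{eq:osc} and H\"older's inequality,
\[
 \sum_{k\text{ inner}}|\calB_k(u',v_k)|\le C\eps\sum_{k\text{ inner}}\norm{\nabla^2u'}_{L^p(\hQ_k)}\norm{\nabla v}_{L^q(Q_k)}\le C\eps .
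\]

\emph{Step 2: the term of order $\eps$.} By periodicity and scaling there is a bilinear form $\mathbf c$, independent of $\eps$ and of the inner index $k$, with the following property. If $z$ is a homogeneous quadratic polynomial in $x-\eps k$, then
\[
 \calB_k(z,Mx)=\eps^{d+1}\mathbf c(\nabla^2z,M).
\]
Choose $z$ with $\nabla^2z=\fint_{Q_k}\nabla^2u''$. Then $\fe_k(u''-z)\le C\eps^2\norm{\nabla^3u''}_{L^2(\hQ_k)}$. By \eqref{eq:Bk} and Poincar\'e's inequality,
\[
 \Big|\calB_k(u'',v_k)-\eps\int_{Q_k}\mathbf c(\nabla^2u'',\nabla v)\Big|
 \le C\eps^2\norm{\nabla^3u''}_{L^2(\hQ_k)}\norm{\nabla v}_{L^2(Q_k)} .
\]
Summing over dyadic layers shows that $\int_{\delta>\eps}\delta^{-3}|\nabla v|^2\le C\eps^{-2}\langle\nabla v\rangle^2$. So these errors sum to at most
\[
 C\eps^2\norm{\delta^{3/2}\nabla^3u''}_{L^2}\,\eps^{-1}\langle\nabla v\rangle\le C\eps .
\]
Let $\eta$ be a cutoff with $\eta=0$ in $\calO_{5L\eps}$, $\eta=1$ outside $\calO_{6L\eps}$, and $|\nabla\eta|\le C/\eps$. It differs from the indicator of the union of the inner cells only where $\delta\approx\eps$. On that set the integral of $|\nabla^2u''||\nabla v|$ is at most $C\eps^{-1/2}\eps^{1/2}$. Therefore
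\[
 \sum_{k\text{ inner}}\calB_k(u,v_k)=\eps\int_\Omega\eta\,\mathbf c(\nabla^2u'',\nabla v)+O(\eps).
\]
The same holds with $u$ and $v$ exchanged.

\emph{Step 3: cancellation.} It remains to bound integrals $\int\eta\,U\,\partial_jV$ and $\int\eta\,V\,\partial_jU$ by a constant. Here $U$ is an entry of $\nabla u'$ or $\nabla u''$, and $V$ is an entry of $\nabla v'$ or $\nabla v''$. Since $\int|\nabla\eta||U||V|\le C\langle U\rangle\langle V\rangle\le C$, we may move the derivative to either factor.

If one factor comes from $u'$ or $v'$, put the derivative on that factor and use H\"older's inequality with exponents $p$ and $q$. Otherwise the integral can be written as $\int\nabla(\partial_\alpha v''):Z$ with $Z=\eta\,U\,e_i\otimes e_j$, where $U$ comes from $u''$. By Lemma~\ref{lem:regularity},
\[
 \norm{Z^*}_{L^2(\partial\Omega)}+\norm{\delta^{1/2}\nabla Z}_{L^2}\le C+C\eps^{-1/2}\norm U_{L^2(\calO_{6L\eps})}\le C .
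\]
Lemma~\ref{lem:bilinear} completes the proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:rate}]
Assume that $\norm g_{L^2}+\norm F_{L^p}\le1$, and put $w=u_\eps-Wu_0\in V_\eps$. By \eqref{eq:Wglobal} and Lemma~\ref{lem:regularity},
\begin{equation}\label{eq:Wu0}
 \norm{Wu_0-u_0}_{L^q(\Omega)}+\norm{Wu_0-u_0}_{L^2(\partial\Omega)}\le C\eps .
\end{equation}
In particular, the $L^2(\partial\Omega)$ projection of $w$ onto $\calR$ is $O(\eps)$. By Lemma~\ref{lem:consistency},
\begin{equation}\label{eq:weq}
 a_\eps(w,\varphi)=-\int_\Omega R_{u_0}:\nabla\varphi\qquad(\varphi\in V_\eps).
\end{equation}
Testing with $w$ minus that projection, and using Korn's inequality, gives
\begin{equation}\label{eq:H1}
 \norm w_{H^1(\Omega)}\le C\eps^{1/2}.
\end{equation}

Now let $v$ be any solution as in Lemma~\ref{lem:regularity}. Apply Lemma~\ref{lem:consistency} to $v$ with $\varphi=w$. Since $a_\eps(u_\eps,Wv)=\ell(Wv)$ and $a_0(u_0,v)=\ell(v)$, we obtain
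\begin{equation}\label{eq:identity}
 a_0(v,w)=\ell(Wv-v)-\big[a_\eps(Wu_0,Wv)-a_0(u_0,v)\big]-\int_\Omega R_v:\nabla w .
\end{equation}
The first term is $O(\eps)$ by \eqref{eq:Wglobal}, and the second by Proposition~\ref{prop:energy}. The third is at most $C\calE(v)\norm{\nabla w}_{L^2}\le C\eps$.

Arbitrary data $(F',g',f)$ become compatible with $\calR$ after a rigid motion of comparable size is subtracted from $g'$. For data of size one, this changes their pairing with $w$ by $O(\eps)$. Solving \eqref{eq:dual} with the modified data, we conclude that
\begin{equation}\label{eq:pairing}
 \Big|\int_\Omega F'\cdot w+\int_{\partial\Omega}g'\cdot w+\int_\Omega f:\nabla w\Big|
 \le C\eps\big(\norm{F'}_{L^p}+\norm{g'}_{L^2(\partial\Omega)}+\tn f\big).
\end{equation}
Take $f=0$. Duality and \eqref{eq:Wu0} give \eqref{eq:rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
Take $D=\emptyset$ and $J_\eps=I_\eps$. Replace $\calR$ by the constants and Korn's inequality by Poincar\'e's. The proofs above used only the symmetry and coercivity of the forms, the positivity of $b\mapsto A(b\otimes n)n$, and (H1)--(H3). For symmetric Legendre systems these three facts are in \cite[Theorems 2.1 and 2.2]{KLS12} and \cite{CMM}. This proves the Neumann case.

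For the Dirichlet case, note that $Wv=v$ near $\partial\Omega$, so $w\in H^1_0(\Omega)$. Take $f=0$ and dual solutions $v\in H^1_0(\Omega)$. Then \eqref{eq:weq} holds for $\varphi\in H^1_0(\Omega)$, and \eqref{eq:identity} holds with $\ell(\varphi)=\int_\Omega F\cdot\varphi$. In Step 3 of Lemma~\ref{lem:regularity}, the boundary values of $h$ are now bounded in $H^1(\partial\Omega)$. Replace (H1) by the estimate $\norm{(\nabla h)^*}_{L^2(\partial\Omega)}\le C\norm h_{H^1(\partial\Omega)}$ of \cite[Theorem 2.1]{KLS12}. The rest of the proof is unchanged.
\end{proof}

\section{Caccioppoli inequalities and local harmonic approximation}

\subsection{The Caccioppoli inequality}

Write $\Omega_r(x)=\Omega\cap B(x,r)$.

\begin{lemma}\label{lem:cacc}
Let $r\le\operatorname{diam}\Omega$ and $v\in V_\eps$. Suppose that $|a_\eps(v,\varphi)|\le\kappa\norm{\nabla\varphi}_{L^2(\Omega)}$ for all $\varphi\in V_\eps$ supported in $B(x,r)$. Then
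\begin{equation}\label{eq:cacc}
 \norm{\nabla v}_{L^2(\Omega_{r/2}(x))}\le Cr^{-1}\norm{v-c}_{L^2(\Omega_r(x))}+C\kappa
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(i)] $r\ge C_1\eps$, where $C_1=C_1(d)$, and $c\in\R^d$ is arbitrary;
\item[(ii)] $c\in\R^d$ and $v=c$ in $D_\eps\cap B(x,r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $c=0$. Take a cutoff $\zeta_0$ with $\zeta_0=1$ on $B(x,2r/3)$, with support in $B(x,3r/4)$, and with $|\nabla\zeta_0|\le C/r$. In case (ii) let $\zeta=\zeta_0$. In case (i) let $\zeta=\sum_k\zeta_0(\eps k)\theta_k$, which is constant on every particle.

In both cases $\zeta=1$ on $B(x,r/2)$, $\zeta$ is supported in $B(x,r)$, $|\nabla\zeta|\le C/r$, and $\zeta^2v\in V_\eps$. By symmetry,
\[
 a_\eps(\zeta v,\zeta v)=a_\eps(v,\zeta^2v)+\int_\Omega\CC(x/\eps)(v\otimes\nabla\zeta):(v\otimes\nabla\zeta).
\]
Korn's inequality gives $\norm{\nabla(\zeta v)}_{L^2}^2\le Ca_\eps(\zeta v,\zeta v)+C\norm{\zeta v}_{L^2}^2$. Now use the hypothesis and Young's inequality.
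\end{proof}

\subsection{The weighted error estimate}

\begin{proof}[Proof of \eqref{eq:weighted}]
Assume that $\norm g_{L^2}+\norm F_{L^2}\le1$, and keep the notation $w=u_\eps-Wu_0$. Lemma~\ref{lem:regularity} gives $\norm{\delta^{1/2}\nabla^2u_0}_{L^2}+\langle\nabla u_0\rangle\le C$. Hence
\begin{equation}\label{eq:Rweighted}
 \int_\Omega\delta|R_{u_0}|^2\le C\sum_k\Big(\eps+\sup_{Q_k}\delta\Big)\fe_k(u_0)^2\le C\eps^2 .
\end{equation}
By \eqref{eq:H1}, it suffices to show that $X:=\int_\Omega\delta|\nabla w|^2\le C\eps^2$.

Cover $\Omega$ by Whitney balls $B=B(x_B,r_B)$ with $r_B=\delta(x_B)/8$, such that the balls $4B$ have bounded overlap. Keep only the finitely many balls with $r_B\ge C_1\eps$. They cover $\Omega\setminus\calO_{C\eps}$, and by \eqref{eq:H1} the layer $\calO_{C\eps}$ contributes at most $C\eps^2$ to $X$.

Let $\phi_B$ be an even mollifier at scale $\gamma r_B$, where $0<\gamma<1$. Comparing $w$ with $\phi_B*w$, we find
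\[
 r_B^{-1}\inf_c\norm{w-c}_{L^2(2B)}\le C\gamma\norm{\nabla w}_{L^2(3B)}+C\norm{\phi_B*\nabla w}_{L^2(2B)} .
\]
By \eqref{eq:weq}, Lemma~\ref{lem:cacc}(i) applies to $w$ in $2B$ with $\kappa=\norm{R_{u_0}}_{L^2(2B)}$. Square the resulting inequality, multiply by $r_B$, and sum over $B$. With \eqref{eq:Rweighted} this gives
\[
 X\le C\eps^2+C\gamma^2X+CS,\qquad S=\sum_Br_B\norm{\phi_B*\nabla w}_{L^2(2B)}^2 .
\]
Fix $\gamma$ so that $C\gamma^2\le1/2$. The field
\[
 f=\sum_Br_B\,\phi_B*\big(1_{2B}\,(\phi_B*\nabla w)\big)\in C_c^\infty(\Omega)
\]
satisfies $\int f:\nabla w=S$. By Young's inequality for convolutions and bounded overlap, $\tn f^2\le CS$. So \eqref{eq:pairing} gives $S\le C\eps S^{1/2}$, and therefore $X\le C\eps^2$.
\end{proof}

\begin{remark}\label{rem:LD}
The expansion in \cite{LD} is $\widetilde Wv=v+\eps\chi(x/\eps)S_\eps(\eta_\eps\nabla v)$. Here $S_\eps$ is a mollifier at scale $\eps$, and $\eta_\eps$ is a cutoff equal to one outside $\calO_{(d+2)\eps}$. This operator also satisfies \eqref{eq:Wlocal} and \eqref{eq:affine}. Hence $\norm{\nabla(W-\widetilde W)v}_{L^2(Q_k)}\le C\fe_k(v)$. By \eqref{eq:Rweighted}, estimate \eqref{eq:weighted} holds with $\widetilde Wu_0$ in place of $Wu_0$.
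\end{remark}

\subsection{Approximation by solutions of model problems}

Let $A_0$ be a constant elasticity tensor with fixed ellipticity bounds. We consider three model cases. In the \emph{interior} case $G=\R^d$. In the \emph{traction} and \emph{clamped} cases $G=\{y_d>0\}$. Put $G_r=G\cap B(0,r)$, and let $\calT_r$ be the space of $\phi\in H^2(\R^d;\R^d)$ with compact support in $B(0,r)$. In the clamped case, the elements of $\calT_r$ and all displacements on $G_r$ are required to vanish on $\partial G$.

A \emph{model solution} in $G_r$ is a field $h\in H^1(G_r)$ with $\int_GA_0\nabla h:\nabla\phi=0$ for all $\phi\in\calT_r$. By Korn's inequality and difference quotients, model solutions are smooth up to the flat boundary, and
\begin{equation}\label{eq:model}
 \norm{\nabla^2h}_{L^\infty(G_{r/2})}\le Cr^{-2-d/2}\norm h_{L^2(G_r)} .
\end{equation}

\begin{lemma}\label{lem:approx}
Let $w\in H^1(G_r)$, and suppose that $|\int_GA_0\nabla w:\nabla\phi|\le\kappa\norm{\nabla^2\phi}_{L^2(\R^d)}$ for all $\phi\in\calT_r$. Then there is a model solution $h$ in $G_{r/2}$ with $\norm{w-h}_{L^2(G_{r/2})}\le C\kappa$.
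\end{lemma}

\begin{proof}
By scaling we may take $r=1$. Consider the slab $\Sigma=(\R/4\Z)^{d-1}\times(t_0,2)$, where $t_0=-2$ in the interior case and $t_0=0$ otherwise. Let $\mathcal X$ consist of the fields in $H^1(\Sigma)$ that vanish on the top face and, except in the traction case, on the bottom face. Fix $\zeta\in C_c^\infty(B(0,1))$ with $\zeta=1$ on $B(0,1/2)$. By Korn's inequality there is $z\in\mathcal X$ with
\[
 \int_\Sigma A_0\nabla z:\nabla\phi=\int_GA_0\nabla w:\nabla(\zeta\phi)\qquad(\phi\in\mathcal X).
\]
Then $h=w-z$ is a model solution in $G_{1/2}$.

Now let $\phi\in\mathcal X$ solve the problem in $\Sigma$ with body force $z$. Difference quotients give $\norm\phi_{H^2(\Sigma)}\le C\norm z_{L^2(\Sigma)}$. Extend $\phi$ in $H^2$ across the bottom face. Then $\zeta\phi\in\calT_1$, and
\[
 \norm z_{L^2(\Sigma)}^2=\int_GA_0\nabla w:\nabla(\zeta\phi)\le C\kappa\norm z_{L^2(\Sigma)} .\qedhere
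\]
\end{proof}

\section{Lipschitz estimate}

In this section $\omega$ is a Dini modulus. We normalize $m=1$ and write $u=u_\eps$.

\subsection{A Dini iteration}

\begin{lemma}\label{lem:iteration}
Consider one of the three model cases. Let $0\le r_*<R$ and $w\in H^1(G_R)$, and put
\[
 E(r)=r^{-d/2}\norm{\nabla w}_{L^2(G_r)},\qquad \nu(r)=\omega(r/R)+(r_*/r)^{1/2}.
\]
Suppose that the following hold for $r_*<r\le R$.
\begin{enumerate}
\item[(a)] $E(r/8)\le C_2\big(r^{-1-d/2}\norm{w-c}_{L^2(G_r)}+1\big)$ for all $c\in\R^d$. In the clamped case this is assumed only for $c=0$.
\item[(b)] $|\int_GA_0\nabla w:\nabla\phi|\le C_2\,\nu(r)(E(r)+1)\,r^{1+d/2}\norm{\nabla^2\phi}_{L^2}$ for all $\phi\in\calT_{r/8}$.
\end{enumerate}
Then $E(r)\le C(E(R)+1)$ for $r_*<r\le R$. The constant depends only on $d$, $C_2$, $\omega$ and the ellipticity bounds.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the space of affine model solutions, and set
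\[
 X(r)=r^{-1-d/2}\min_{P\in\mathcal P}\norm{w-P}_{L^2(G_r)},
\]
with minimizer $P_r$. By (b) and Lemma~\ref{lem:approx}, there is a model solution $h$ in $G_{r/16}$ with
\[
 \norm{w-h}_{L^2(G_{r/16})}\le C\nu(r)(E(r)+1)r^{1+d/2}.
\]
The first-order Taylor polynomial of $h$ at $0$ belongs to $\mathcal P$. Applying \eqref{eq:model} to $h-P_r$, we obtain for $\vartheta\le1/32$
\[
 X(\vartheta r)\le C\vartheta X(r)+C\vartheta^{-1-d/2}\nu(r)(E(r)+1).
\]
Fix $\vartheta$ with $C\vartheta\le1/2$. Put
\[
 r_j=\vartheta^jR,\qquad X_j=X(r_j),\qquad S_j=E(R)+1+\sum_{i\le j}X_i .
\]
Poincar\'e's inequality gives $X_0+|\nabla P_R|\le CE(R)$. Equivalence of norms on affine maps gives $|\nabla P_{r_{j+1}}-\nabla P_{r_j}|\le C(X_j+X_{j+1})$. Hence $|\nabla P_{r_j}|\le CS_j$.

Let $j\ge1$ and $r_j>r_*$. Use (a) with $r=r_{j-1}$ and $c=P_{r_{j-1}}(0)$, which is zero in the clamped case. This gives $E(r_j)\le CS_j$, and the same bound is trivial for $j=0$. Thus
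\[
 X_{j+1}\le\tfrac12X_j+C\nu(r_j)S_j\qquad\text{whenever }r_j>r_* .
\]
Summation yields $S_{n+1}\le CS_0+C\sum_{j\le n}\nu(r_j)S_j$ whenever $r_n>r_*$. The Dini condition implies that $\sum_{r_j>r_*}\nu(r_j)\le C$. By the discrete Gronwall inequality, $S_n\le C(E(R)+1)$. This bounds $E(r_n)$, and hence $E(r)$ for $r_{n+1}<r\le r_n$.
\end{proof}

\subsection{The large-scale estimate}

Replace $\omega(t)$ by $\omega(t)+t^{1-d/s}$, which is again a Dini modulus. Let $R_0\le1$ be small. For $r\le R_0$ and $\varphi\in H^1(\Omega)$ supported in $B(x,r)$, the H\"older, Poincar\'e and trace inequalities give
\begin{equation}\label{eq:load}
 \norm F_{L^2(\Omega_r(x))}\le C\omega(r)r^{d/2-1},\qquad |\ell(\varphi)|\le Cr^{d/2}\norm{\nabla\varphi}_{L^2(\Omega)} .
\end{equation}
Let $\Sigma$ be a translate of $\partial\Omega$ or a graph of slope at most one. For $\phi\in\calT_r$ we have
\begin{equation}\label{eq:test}
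 r^{-2}\norm\phi_{L^2}+r^{-1}\norm{\nabla\phi}_{L^2}+r^{-3/2}\norm\phi_{L^2(\Sigma)}+r^{-1/2}\norm{\nabla\phi}_{L^2(\Sigma)}\le C\norm{\nabla^2\phi}_{L^2}.
\end{equation}
For a displacement $v$, set $E_v(x,r)=r^{-d/2}\norm{\nabla v}_{L^2(\Omega_r(x))}$.

\begin{proof}[Proof of Theorem~\ref{thm:lip}(i)]
\emph{Step 1: removing the oscillation.} Place the origin at a point of $\overline\Omega$. Let $r_*=C_3\eps$ with $C_3$ large, let $r_*<r\le R_0$, and let $\phi\in H^2(\R^d)$ be supported in $B(0,r/8)$. Then $W\phi$ and $R_\phi$ are supported in $B(0,r/2)$. By \eqref{eq:layer} and \eqref{eq:test},
\[
 \norm{\nabla\phi}_{L^2(\calO_{C\eps})}+\calE(\phi)\le C(\eps r)^{1/2}\norm{\nabla^2\phi}_{L^2}.
\]
Lemma~\ref{lem:consistency} and \eqref{eq:micro} give
\[
 a_0(u,\phi)-\ell(\phi)=\ell(W\phi-\phi)-\int_\Omega R_\phi:\nabla u .
\]
Using \eqref{eq:Wglobal} and the bounds on $F$ and $g$, we conclude that
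\begin{equation}\label{eq:almost}
 |a_0(u,\phi)-\ell(\phi)|\le C(\eps/r)^{1/2}\big(E_u(0,r/2)+1\big)r^{1+d/2}\norm{\nabla^2\phi}_{L^2}.
\end{equation}

\emph{Step 2: boundary points.} Suppose that $0\in\partial\Omega$. Choose orthonormal coordinates in which $\Omega$ is locally $\{x_d>\psi(x')\}$, with $\psi(0)=0$ and $|\nabla\psi(x')|\le C\omega(|x'|)$. Take $R_0$ so small that $|\nabla\psi|\le1/10$ for $|x'|\le2R_0$. The map $\Phi(y)=(y',y_d+\psi(y'))$ has Jacobian one, and
\[
 \Omega_{r/2}(0)\subset\Phi(G_r)\subset\Omega_{2r}(0).
\]
On $B(0,r)$ we have $|\nabla\Phi-I|\le C\omega(r)$ and $|\psi|\le Cr\omega(r)$. Integration along vertical segments, together with \eqref{eq:test}, gives for $\phi\in\calT_{r/8}$
\[
 \norm{(\nabla\phi)\circ\Phi-\nabla\phi}_{L^2(G_r)}+r^{-1/2}\norm{\phi\circ\Phi-\phi}_{L^2(\partial G\cap B(0,r))}\le Cr\omega(r)\norm{\nabla^2\phi}_{L^2}.
\]
Put $\tilde u=u\circ\Phi$, and change variables in \eqref{eq:almost}. Using $|g-g(0)|\le C\omega(r)$, \eqref{eq:load} and \eqref{eq:test}, we get
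\begin{multline*}
 \Big|\int_GA\nabla\tilde u:\nabla\phi-\int_{\partial G}g(0)\cdot\phi\Big|\\
 \le C\big(\omega(r)+(\eps/r)^{1/2}\big)\big(r^{-d/2}\norm{\nabla\tilde u}_{L^2(G_r)}+1\big)r^{1+d/2}\norm{\nabla^2\phi}_{L^2}.
\end{multline*}
Choose $b\in\R^d$ with $A(b\otimes e_d)e_d=-g(0)$, so that $|b|\le C$. Then $w=\tilde u-by_d$ satisfies hypothesis (b) of Lemma~\ref{lem:iteration} in the traction case, with $A_0=A$ and $R=R_0$. Hypothesis (a) follows from Lemma~\ref{lem:cacc}(i) with radius $r/2$ and from \eqref{eq:load}.

Lemma~\ref{lem:iteration} and the energy estimate give $E_u(0,r)\le C$ for $C\eps\le r\le cR_0$. For $r\ge cR_0$ this bound is the energy estimate. For $\eps\le r\le C\eps$ it follows by enlarging the ball.

\emph{Step 3: interior points.} Let $x\in\Omega$ and $r\ge\eps$. If $r\ge c\min(\delta(x),R_0)$, use either the energy estimate or Step 2 at a nearest boundary point. For smaller $r$, apply Lemma~\ref{lem:iteration} in the interior case, with center $x$ and $R=\min(\delta(x),R_0)$. Its hypotheses follow from Lemma~\ref{lem:cacc}(i), \eqref{eq:almost} and \eqref{eq:load}.
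\end{proof}

\subsection{Estimates below the particle scale}

Now assume the hypotheses of Theorem~\ref{thm:lip}(ii). On $D_\eps^k$, $k\in J_\eps$, the solution equals a rigid motion $\pi_k$. Since $|D_\eps^k|=|D|\eps^d$, part (i) gives
\begin{equation}\label{eq:rotation}
 |\nabla\pi_k|\le C .
\end{equation}
Decrease $R_0$ so that a ball of radius $2R_0\eps$ meets at most one particle, and so that $\partial D$ also has charts of slope at most $1/10$ at scale $2R_0$. We first treat balls that see only one surface.

\begin{lemma}\label{lem:one}
Let $x\in\Omega\setminus\overline{D_\eps}$ and $R\le R_0\eps$. Suppose that $B(x,R)$ is disjoint from $D_\eps$ or is contained in $\Omega$. Then $E_u(x,r)\le C(E_u(x,R)+1)$ for $0<r\le R$.
\end{lemma}

\begin{proof}
If the ball misses $D_\eps$, let $v=u$ and $\Sigma=\partial\Omega$. If it meets $D_\eps^k$ with $k\in J_\eps$, let $v=u-\pi_k$ and $\Sigma=\partial D_\eps^k$. By \eqref{eq:rotation}, it suffices to estimate $v$.

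Let $z\in\Sigma\cap B(x,R/8)$. Flatten $\Sigma$ at $z$ by a map $\Phi$ as above, with $G$ corresponding to the elastic side. For $r\le R/8$, the oscillations of $\nabla\Phi$, $\CC(\cdot/\eps)$ and $g$ at scale $r$ are at most $C\omega(r/\eps)\le C\omega(r/R)$.

We apply Lemma~\ref{lem:iteration} with $A_0=\CC(z/\eps)$, $r_*=0$ and outer radius $R/8$. If $\Sigma=\partial\Omega$, we use the traction case for $v\circ\Phi-by_d$, where $A_0(b\otimes e_d)e_d=-g(z)$. Otherwise we use the clamped case for $v\circ\Phi$. Hypothesis (a) is Lemma~\ref{lem:cacc}(ii). For (b), test \eqref{eq:micro} with $\phi\circ\Phi^{-1}$, extended by zero into the particle in the clamped case. Then change variables, and use the oscillation bounds, \eqref{eq:load} and \eqref{eq:test}. We conclude that
\[
 E_v(z,r)\le C(E_v(x,R)+1)\qquad(0<r\le R/2).
\]
The same argument, with $\Phi$ the identity and the interior case, applies to balls about $x$ that miss $\Sigma$.

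If $\dist(x,\Sigma)\ge R/8$, this interior estimate suffices. Otherwise, use the estimate at a nearest point $z\in\Sigma$ for $r\ge\dist(x,\Sigma)$, and the interior estimate for smaller $r$.
\end{proof}

The next lemma replaces the buffer.

\begin{lemma}\label{lem:gap}
There is $R_1\in(0,R_0]$ with the following property. Let $x\in\Omega\setminus\overline{D_\eps}$ and $k\in J_\eps$, and suppose that
\[
 h:=\max\{\delta(x),\dist(x,D_\eps^k)\}\le R_1\eps .
\]
Then $E_u(x,h)\le C$.
\end{lemma}

\begin{proof}
Take $x=0$, and let $v=u-\pi_k$. Let $\gamma>0$ be a small number, to be fixed below, and choose $R_1$ with $\omega(R_1)\le\gamma$. Let $n_1$ and $n_2$ be the inner normals of $\Omega$ and $D_\eps^k$ at points of their boundaries nearest to $0$.

Suppose that $h/\gamma\le r\le R_1\eps$. Inside $B(0,2r)$, the set $\Omega$ is the region above a graph in the direction $n_1$, and this graph lies in $\{|y\cdot n_1|\le C\gamma r\}$. The same is true of $D_\eps^k$, with $n_2$ in place of $n_1$. Since $D_\eps^k\subset\Omega$, we must have $|n_1-n_2|\le C\gamma$. So, inside $B(0,2r)$,
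\[
 \{y\cdot n_1>C'\gamma r\}\subset D_\eps^k\subset\Omega\subset\{y\cdot n_1>-C'\gamma r\}.
\]
For $y\in\Omega_{r/2}(0)$, the segment from $y$ to $y+3C'\gamma rn_1$ therefore stays in $\Omega_r(0)$ and ends in $D_\eps^k$, where $v=0$. Integration along these segments gives
\[
 \norm v_{L^2(\Omega_{r/2}(0))}\le C\gamma r\norm{\nabla v}_{L^2(\Omega_r(0))} .
\]
By Lemma~\ref{lem:cacc}(ii) with $c=0$, and by \eqref{eq:load},
\[
 E_v(0,r/4)\le C\gamma E_v(0,r)+C .
\]
The constants here do not depend on $\gamma$. Fix $\gamma$ with $C\gamma\le1/2$.

Theorem~\ref{thm:lip}(i) and \eqref{eq:rotation} give $E_v(0,R_1\eps)\le C$. Iterating the last inequality, we get $E_v(0,r)\le C$ for $r=\min(h/\gamma,R_1\eps)$. Since $h\le r\le h/\gamma$, the lemma follows from \eqref{eq:rotation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}(ii)]
In the particles, the bound is \eqref{eq:rotation}. For $x\in\Omega\setminus\overline{D_\eps}$ let
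\[
 h=\max\{\delta(x),\dist(x,D_\eps)\},\qquad R=\min(h,R_1\eps).
\]
Then $E_u(x,R)\le C$. This follows from Lemma~\ref{lem:gap} if $h\le R_1\eps$, and from part (i) otherwise. Since $R\le h$, the ball $B(x,R)$ is disjoint from $D_\eps$ or is contained in $\Omega$. Lemma~\ref{lem:one} gives $E_u(x,r)\le C$ for all $r\le R$. Let $r\to0$ at the Lebesgue points of $|\nabla u|^2$.
\end{proof}

\section{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
The solution $u_0$ is smooth in $\Omega$, and $u_\eps$ is rigid on each particle. For the particles in a fixed compact subset $\Omega'$ of $\Omega$, Taylor's formula and the equivalence of norms on affine maps give
\[
 \norm{u_\eps-u_0}_{L^\gamma(D_\eps^k)}\ge\eps^{1+d/\gamma}\big(c_\gamma|e(u_0)(\eps k)|-C(u_0,\Omega')\eps\big).
\]
Sum the $\gamma$-th powers, let $\eps\to0$, and exhaust $\Omega$ by compact sets. This proves the lower bound.

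If \eqref{eq:rate} held with an exponent $\gamma>q$, which we may take finite, then we would have $\norm{e(u_0)}_{L^\gamma}\le C\norm g_{L^2}$ for all compatible $g$. Let $z_t$ be the point at distance $t$ from a fixed boundary point, on the axis of an exterior cone. Take $u_0=\Gamma(\cdot-z_t)e_1$, up to a rigid motion. Its traction satisfies $\norm g_{L^2}\le Ct^{(1-d)/2}$.

The field $e(\Gamma e_1)$ is homogeneous of degree $1-d$, analytic away from the origin, and not identically zero. Integrating over an interior cone gives $\norm{e(u_0)}_{L^\gamma}\ge ct^{1-d+d/\gamma}$. Since $d/\gamma<(d-1)/2$, this is a contradiction as $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
The examples are antiplane versions of classical examples for the Laplacian. Fix $\eps$, move the origin to the intended singular point, and put $\xi=x_1+ix_2$. If $w(\xi)$ is harmonic, then $we_3$ solves the Lam\'e system. On a surface that is invariant in $x_3,\dots,x_d$, its traction is $\mu(\partial_Nw)e_3$.

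In each case we specify $w$ and the geometry near the origin, and complete the surfaces smoothly elsewhere. Let $\zeta$ be a smooth cutoff with small support that equals one near $0$. Put $u=\zeta we_3$ in the elastic part and $u=0$ in the particles. In the elastic part, let $F=-\diver\CC\nabla u$, so that $|F|\le C(|w|+|\nabla w|)$. Let $g$ be the traction of $u$. Where $\partial\Omega$ adjoins the elastic part,
\[
 g=\zeta\mu(\partial_Nw)e_3+w\,\CC(e_3\otimes\nabla\zeta)N,
\]
and $g=0$ elsewhere.

In (c) and (d), integration by parts also produces a term on the boundary of one particle. On $V_\eps$ this term is a linear functional of a single rigid motion. It can therefore be represented by a bounded force in that particle, which we add to $F$. Then $u$ solves \eqref{eq:micro} up to normalization.

For (a)--(c), define
\[
 \mathcal G(\xi)=\int_0^1\frac{\omega(t^2)}{t-i\xi}\,dt,\qquad \Lambda(r)=\int_r^1\frac{\omega(t^2)}t\,dt,
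\]
for $-\pi/4<\arg\xi<5\pi/4$ and $r=|\xi|<1/2$. In this sector $|t-i\xi|\ge c(t+r)$. Hence
\begin{equation}\label{eq:G}
 |\mathcal G(\xi)-\Lambda(r)|+r|\mathcal G'(\xi)|+r^2|\mathcal G''(\xi)|+r\Lambda(r)
 \le C\int_0^1\frac{r\,\omega(t^2)}{(t+r)^2}\,dt\le C\omega(r).
\end{equation}
For the last step, use $\omega(t^2)\le\omega(r)$ when $t^2\le r$, and $\omega(t^2)\le t^2\omega(r)/r$ when $t^2\ge r$. As $r\to0$ we have $\Lambda(r)\to\infty$, because $\omega$ is not Dini, and $\Lambda(r)=o(\ln(1/r))$. We also note that a function of one variable with $|f(t)|+|tf'(t)|\le C\omega(|t|)$ belongs to $C^\omega$, by the concavity of $\omega$.

\emph{Case (a).} Let $\Omega$ be locally $\{x_2>0\}$, and let $w=\operatorname{Re}(\xi\mathcal G)$. Then $\partial_1w=\Lambda(r)+O(1)$ is unbounded, while $\nabla w\in L^s$. By \eqref{eq:G}, both $w$ and $\partial_2w=-\operatorname{Im}(\mathcal G+\xi\mathcal G')$ are in $C^\omega$ on $\{x_2=0\}$. So $g\in C^\omega$.

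\emph{Cases (b) and (c).} Let $\mathcal F=\xi e^{\mathcal G}$, and let the elastic part be locally $\{0<\arg\mathcal F<\pi\}$. By \eqref{eq:G}, $\arg\mathcal F=\arg\xi+O(\omega(r))$, and its angular derivative is $1+O(\omega(r))$. So near $0$ this set is bounded by two arcs that are smooth away from $0$. Their tangent angle is
\[
 -\arg\mathcal F'=-\operatorname{Im}\mathcal G-\arg(1+\xi\mathcal G').
\]
This angle is $O(\omega(r))$, and its gradient is $O(\omega(r)/r)$. Hence the two arcs form a $C^{1,\omega}$ graph. Moreover $|\mathcal F'|\approx e^{\Lambda(r)}$ is unbounded, but it is $O(r^{-\eta})$ for every $\eta>0$.

In (b) this graph is $\partial\Omega$, and $w=\operatorname{Re}\mathcal F$. Then $\partial_Nw=0$. The traction $g$ is H\"older continuous, because $|w|\le Cr^{1-\eta}$, $|\nabla w|\le Cr^{-\eta}$ and $|\nabla N|\le C/r$. In (c) the graph bounds an interior particle, and $w=\operatorname{Im}\mathcal F$ vanishes on it. Then $g=0$.

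\emph{Case (d).} Fix $\max(1/2,1-2/s)<\gamma<1$. Take $\Omega$ and $D$ convex, with $\Omega$ locally equal to $\{x_2>0\}$. Let one particle be locally the half-space $\{\pi/(2\gamma)<\arg\xi<\pi/(2\gamma)+\pi\}$. The elastic part is then the wedge $\{0<\arg\xi<\pi/(2\gamma)\}$. The function $w=\operatorname{Re}\xi^\gamma$ has zero normal derivative on the exterior face and vanishes on the particle face. Its gradient has size $\gamma r^{\gamma-1}$, so it is in $L^s$ and is unbounded. Finally, $g\in C^{0,\gamma}$.
\end{proof}

\end{document}
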